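# A short proof of the existence of multi-spot steady states in the two-species Keller–Segel model with logistic growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kong, Wei and Xu used inner–outer gluing to construct steady states of a two-species Keller–Segel system that concentrate at interior and boundary points. We give a short, self-contained proof under weaker hypotheses. We freeze the chemical signal, solve the two scalar logistic equations exactly, and close the loop with one application of the Leray–Schauder degree.

## 1. The result

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain. For $j=1,2$ consider, with homogeneous Neumann conditions,
$$\Delta u_j-\chi_j\nabla\cdot(u_j\nabla v_j)+\lambda_ju_j(\bar u_j-u_j)=0,\qquad \Delta v_j-v_j+a_{j1}u_1+a_{j2}u_2=0. \tag{1}$$
Here $\chi_1=\varepsilon^{-2}$, $\chi_2=\gamma\chi_1$, and $\gamma,\lambda_j,\bar u_j,a_{jl}$ are fixed positive constants. Put
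$$\kappa_1=1,\quad \kappa_2=\frac{a_{12}}{\gamma a_{21}},\quad \nu_j=\lambda_j\bar u_j,\quad \beta_j=\kappa_j\bar u_j,\quad B=(b_{jl})=\begin{pmatrix}a_{11}&\gamma a_{21}\\ \gamma a_{21}&\gamma^2a_{21}a_{22}/a_{12}\end{pmatrix}.$$
For $\rho_j=\kappa_ju_j$ and $w_j=\chi_jv_j$, system (1) becomes
$$\nabla\cdot(\nabla\rho_j-\rho_j\nabla w_j)+\nu_j\rho_j(1-\rho_j/\beta_j)=0, \tag{2}$$
$$-\Delta w+w=\varepsilon^{-2}B\rho. \tag{3}$$

A *profile* is a radial solution of the Liouville system $-\Delta\Gamma_j=\sum_lb_{jl}e^{\Gamma_l}$ in $\mathbb R^2$. As shown in §2, it satisfies
$$\Gamma_j=-m_j\log|y|+\mu_j+o(1)\ \text{ as }|y|\to\infty,\qquad m_j=\sum_lb_{jl}\sigma_l>2,\qquad \sigma_l=\frac1{2\pi}\int e^{\Gamma_l}.$$
It is *balanced* if $\int e^{2\Gamma_j}=\beta_j\int e^{\Gamma_j}$ for $j=1,2$.

Let $G$ be the Neumann Green function of $1-\Delta$. Its regular part $H(x,\xi)$ is $G+\frac1{2\pi}\log|x-\xi|$ for $\xi\in\Omega$, and $G+\frac1\pi\log|x-\xi|$ for $\xi\in\partial\Omega$. Fix integers $N\ge1$ and $0\le o\le N$. Let $\bar c_k=2$ for $k\le o$, let $\bar c_k=1$ for $k>o$, and put $\hat c_{jk}=\pi\bar c_km_j$. For tuples of distinct points in $\Omega^o\times(\partial\Omega)^{N-o}$ define
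$$J(\xi)=\sum_k\bar c_k^2H(\xi_k,\xi_k)+\sum_{k\ne l}\bar c_k\bar c_lG(\xi_k,\xi_l).$$

**Theorem.** *There is a balanced profile $\Gamma$ with the following property. Let $\xi^0$ be an isolated critical point of $J$ of nonzero Brouwer index, for example a nondegenerate one. Assume*
$$\lambda_j\bar u_j<\inf_{x}\sum_k\hat c_{jk}G(x,\xi^0_k),\qquad j=1,2. \tag{4}$$
*Then for every small $\varepsilon$ there are a tuple $\xi^\varepsilon\in\Omega^o\times(\partial\Omega)^{N-o}$ and a smooth positive solution of (1) such that $\xi^\varepsilon\to\xi^0$ and, uniformly on $\overline\Omega$,*
$$u_j=\kappa_j^{-1}\sum_ke^{\Gamma_j((x-\xi_k^\varepsilon)/\varepsilon)}+o(1), \tag{5}$$
$$\chi_jv_j=\sum_k\Big[-m_j\log\varepsilon+\Gamma_j\Big(\frac{x-\xi^\varepsilon_k}\varepsilon\Big)-\mu_j+\hat c_{jk}H(x,\xi_k^\varepsilon)\Big]+o(1). \tag{6}$$
*If $\det(a_{jl})\ge0$, there is only one balanced profile.*

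### Previous results

Del Pino and Wei [3] constructed concentrating states for one species without growth. Kong, Wei and Xu treated one species with logistic growth in [2], and system (1) in [1, Theorem 1.1]. I know of no other proof of the latter theorem. It assumes that:

- $(a_{jl})$ is positive definite and $a_{11}a_{22}\ne\gamma^2a_{12}a_{21}$;
- $\xi^0$ is nondegenerate;
- $\lambda_j\bar u_j<\sum_k\hat c_{jk}\inf G$.

These hypotheses imply ours. To recover the formulas of [1], put
$$\mu_{jk}=\hat c_{jk}H(\xi^\varepsilon_k,\xi^\varepsilon_k)+\sum_{l\ne k}\hat c_{jl}G(\xi^\varepsilon_k,\xi^\varepsilon_l),\qquad \Gamma_{j,\mu_{jk}}=\Gamma_j-\mu_j+\mu_{jk},\qquad c_{jk}=\bar u_j\frac{\int e^{\Gamma_{j,\mu_{jk}}}}{\int e^{2\Gamma_{j,\mu_{jk}}}}.$$
Then $c_{jk}e^{\Gamma_{j,\mu_{jk}}}=\kappa_j^{-1}e^{\Gamma_j}$, so (5) and (6) give the expansions in [1].

One normalization in the statement of [1] needs care. The Liouville system and the masses of the shifted profiles must include the amplitudes $\kappa_lc_{lk}$ in front of the exponentials; compare [1, Appendix A]. This is forced by rescaling (3).

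### What is new

The proof in [1] uses a second-order approximate solution, inner linear theories in the plane and half-plane, an outer linear theory, and gluing schemes for interior and boundary spots. It also imports the classification and nondegeneracy theory of Liouville systems [4, 5].

The proof below needs none of these. It linearizes only one equation, which does not contain $\varepsilon$ (Lemma 1). The singular perturbation is handled by a scalar estimate (Lemma 4), and the locations by an exact identity (Lemma 5). Interior and boundary spots are treated together.

We also weaken the hypotheses and improve the stated error in $v_j$ from $o(1)$ to $o(\varepsilon^2)$. The uniqueness assertion is proved in the appendix and is not used in the construction. It shows that, under the hypotheses of [1], no balanced profile is left out.

We use standard elliptic theory, conformal boundary charts, the analytic implicit function theorem and degree theory. Several ideas are borrowed. Concentration in a logistic equation with a prescribed large drift was studied by Lam and Ni [6]. The symmetrization in Lemma 5 is that of Senba and Suzuki [7]. Multipliers for translations are used as in [3]. Lemma 1 reproves the part of Lin and Zhang's nondegeneracy theorem that we need.

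**Notation.** The positive constants $C,c,\alpha$ may change from line to line. Operations on $\mathbb R^2$-valued densities are componentwise. On $\mathbb R^2$ write
$$\langle y\rangle=1+|y|,\qquad [f]=\frac1{2\pi}\int f,\qquad Q(f)=\frac{\int f^2}{\int f},\qquad \mathcal Nf=-\frac1{2\pi}\log|\cdot|*f.$$
If $|f|\le\langle y\rangle^{-2-\theta}$ with $0<\theta<1$, then
$$\big|\nabla\mathcal Nf+[f]\,y\langle y\rangle^{-2}\big|\le C\langle y\rangle^{-1-\theta},\qquad \big|\mathcal Nf+[f]\log\langle y\rangle\big|\le C. \tag{7}$$
For the first bound, split the convolution at $|y'|=|y|/2$. The second follows by radial integration.

## 2. The profile

For $t\in\mathbb R^2$, solve the radial Liouville system with $\Gamma(0)=t$, and write $U=U^t=e^\Gamma$. With $M_j(r)=\int_0^rU_j(s)s\,ds$,
$$r\Gamma_j'=-(BM)_j,\qquad (r^2U_j)'=\big(2-(BM)_j\big)M_j'. \tag{8}$$
So $\Gamma_j$ decreases, and the solution is global. The increasing function $(BM)_j$ eventually exceeds $2$, since otherwise $U_j\ge cr^{-2}$ for large $r$ and $M_j\to\infty$. Hence $U_j=O(r^{-2-c})$, which gives the asymptotics stated in §1. Integrating (8), first for one $j$ and then summed over $j$, gives
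$$\sigma_j\le4/b_{jj},\qquad \Lambda:=\sigma\cdot B\sigma=4(\sigma_1+\sigma_2). \tag{9}$$

Fix any $t^*$, put $U^*=U^{t^*}$, and take $2<p<\min(m_1,m_2,3)$. Let $X$ be the space of continuous $f:\mathbb R^2\to\mathbb R^2$ with $\|f\|=\max_j\sup\langle y\rangle^p|f_j|<\infty$. Put
$$V[f]=\mathcal NBf-(\mathcal NBf)(0),\qquad Z(y)=(1-|y|)_+\,y.$$
Then $U^*=e^{t^*+V[U^*]}$.

**Lemma 1.** *For $(t,\phi)$ near $(t^*,0)$ in $\mathbb R^2\times X$, the system*
$$U_j=e^{t_j+V_j[U]}+\tau\cdot Z+\phi_j\quad(j=1,2),\qquad \int(U_1+U_2)Z=0 \tag{10}$$
*has a unique solution $(U,\tau)\in X\times\mathbb R^2$ near $(U^*,0)$, and it is analytic in $(t,\phi)$. If $\phi=0$, it is $(U^t,0)$. If $\phi$ is even in $y_2$, then so is $U$, and $\tau_2=0$.*

*Proof.* By (7), $|V[f]|\le C\|f\|(1+\log\langle y\rangle)$ and $|\nabla V[f]|\le C\|f\|$. Since $m_j>p$, the $n$-linear map $U^*V[f^{(1)}]\cdots V[f^{(n)}]/n!$ has norm at most $C^{n}$ on $X$. So (10) is analytic near $U^*$. By Arzelà–Ascoli, its derivative in $(U,\tau)$ is a compact perturbation of the identity. To apply the implicit function theorem, it suffices to show that
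$$f_j=U_j^*V_j[f]+\tau\cdot Z,\qquad \int(f_1+f_2)Z=0$$
forces $(f,\tau)=0$.

The angular mean $g$ of $f$ satisfies $g(r)=-U^*(r)\int_0^r\log(r/s)Bg(s)\,s\,ds$. It vanishes by Gronwall's inequality.

Now let $n\ge1$, let $\vartheta_0$ be arbitrary, and put $g(r)=\int_0^{2\pi}f(re^{i\vartheta})\cos(n\vartheta-\vartheta_0)\,d\vartheta$. The Fourier expansion of the logarithm gives
$$g_j=U_j^*K_n(Bg)_j+\hat\tau\,r(1-r)_+,\qquad K_ng(r)=\frac1{2n}\int_0^\infty\min\Big(\frac rs,\frac sr\Big)^ng(s)\,s\,ds.$$
Here $\hat\tau=\pi\tau\cdot(\cos\vartheta_0,\sin\vartheta_0)$ if $n=1$, and $\hat\tau=0$ otherwise.

Put $\psi=-\Gamma'>0$ and $\ell(g)=\int_0^\infty\psi\cdot g\,r\,dr$. Integration by parts gives $K_1(U^*\psi)=M/r$, so $BK_1(U^*\psi)=\psi$. Since $B$ and $K_1$ are symmetric, $\ell(U^*K_1Bg)=\ell(g)$ for every $g$. Applying $\ell$ to the equation with $n=1$ gives $\tau=0$. Consequently
$$|g|\le\tfrac1nU^*K_1B|g|,\qquad\text{and so}\qquad \ell(|g|)\le\tfrac1n\ell(|g|).$$
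For $n\ge2$ this gives $g=0$. For $n=1$ equality holds, so $g_1$ and $g_2$ have one common sign. If $g\not\equiv0$, that sign is strict, because $g=U^*K_1Bg$. This contradicts the constraint $\int_0^1(g_1+g_2)r^2(1-r)\,dr=0$. Thus $f=0$.

Finally, (10) is $O(2)$-equivariant, so by uniqueness $(U,\tau)$ inherits the symmetries of $\phi$. In particular, if $\phi=0$, then $\tau=0$ and $t+V[U]$ is the profile with value $t$ at the origin. ∎

The profile $\log U^t$ is balanced exactly when $\mathcal A(t)=0$, where $\mathcal A_j(t)=\log(Q(U_j^t)/\beta_j)$.

**Lemma 2.** *$\mathcal A$ has an isolated zero $t^*$ of nonzero index. Near it, $|\mathcal A(t)|\ge c|t-t^*|^n$ for some $n$.*

*Proof.* Lemma 1 applies at every point, so $\mathcal A$ is analytic. Dilating a profile shows that $\mathcal A(t+(h,h))=\mathcal A(t)+(h,h)$. Hence $\mathcal A_2-\mathcal A_1=\mathcal R(s)$ depends only on $s=t_2-t_1$, and $(\mathcal A_1,s)$ are coordinates on $\mathbb R^2$.

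For $t=(0,s)$ with $s\le0$, we have $Q(U_2)\le e^s$ and $U_1\ge e^{-(b_{11}+b_{12})r^2/4}$. By (9), $Q(U_1)\ge c$. Thus $\mathcal R(-\infty)=-\infty$, and symmetrically $\mathcal R(+\infty)=+\infty$. Being analytic, $\mathcal R$ has a zero of finite odd order. Take $t^*$ with this value of $s$ and with $\mathcal A_1=0$. ∎

From now on $t^*$ is this zero and $U^*=e^\Gamma$. Fix $\theta\in(0,\frac14)$ with $2+4\theta<\min(m_1,m_2)$, and put
$$p=2+2\theta,\qquad q=2+3\theta.$$

## 3. The signal produced by a multi-spot density

**Charts.** Identify $\mathbb R^2$ with $\mathbb C$, and $\mathbb R^1$ with the real axis. For $k\le o$ let $\Psi_k(z)=\xi_k^0+z$. For $k>o$ let $\Psi_k$ be a conformal chart, smooth up to the boundary, from an upper half-disc onto a neighbourhood of $\xi^0_k=\Psi_k(0)$ in $\overline\Omega$. For small $\zeta_k\in\mathbb R^{\bar c_k}$, put $\xi_k=\Psi_k(\zeta_k)$. Near $\xi_k$ use coordinates $z$ and $y$ given by
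$$x=\Phi_k(z):=\Psi_k\big(\zeta_k+z/|\Psi_k'(\zeta_k)|\big),\qquad z=\varepsilon y,\qquad |z|\le4r_0.$$
Here $r_0$ is fixed so that the charts are disjoint. The conformal factor is $\varpi=|\Phi_k'|^2=1+O(|z|)$.

In boundary charts we extend all functions evenly in $z_2$. Neumann solutions then become solutions on the full disc, and an integral over chart $k$ is $\bar c_k/2$ times the integral over the disc.

Let $\eta_k$ be a smooth radial cutoff in chart $k$, equal to $1$ for $|z|\le r_0$ and to $0$ for $|z|\ge2r_0$. Put $d=|z|$ in the charts, $d=4r_0$ elsewhere, and $\omega=(1+d/\varepsilon)^{-1}$.

In chart $k$ write
$$G=-\tfrac1{2\pi}\log|z-z'|-\tfrac{2-\bar c_k}{2\pi}\log|z-\overline{z'}|+H_k(z,z').$$
The function $H_k$ is symmetric and $C^1$. Indeed, $\Delta_zH_k=\varpi G$, and $x'\mapsto G(\cdot,x')$ is continuous into $L^4$, by duality with $W^{2,4/3}\subset C^{0,1/2}$. So $W^{2,4}$ estimates make $H_k$ and $\nabla_zH_k$ jointly continuous, and symmetry handles $\nabla_{z'}H_k$. For $z'\in\mathbb R^{\bar c_k}$,
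$$H(\Phi_k(z),\Phi_k(z'))=H_k(z,z')+\frac1{\pi\bar c_k}\log\frac{|\Phi_k(z)-\Phi_k(z')|}{|z-z'|}. \tag{11}$$

**Admissible data.** Let $\delta\in(0,1)$ be small and fixed. We call $\zeta$, $U_1,\dots,U_N\in X$ and $\rho\in C(\overline\Omega)^2$ *admissible* if:

- $|\zeta|\le\delta$ and $\|U_k-U^*\|\le\delta$, with $U_k$ even in $y_2$ for $k>o$;
- $\rho=U_k(y)$ for $|z|\le r_0$ in chart $k$;
- $|\rho_j|\le(\|U^*\|+3)\,\omega^p$ on $\Omega$.

In §§3–6, $U_k=(U_{1k},U_{2k})$ denotes the pair attached to spot $k$. Let $w$ be the Neumann solution of (3), and put $m^k=B[U_k]$. For small $\delta$ we have $m_j^k\ge q+\theta$. All estimates below are uniform over admissible data as $\varepsilon\to0$.

**Lemma 3.** *For $|z|\le2r_0$ in chart $k$:*

(a) $w_j=-m_j^k\log(\varepsilon+|z|)+O(1)$;

(b) $\nabla_yw_j=\nabla V_j[U_k]+O(\varepsilon^\theta\langle y\rangle^{-1}+\varepsilon)$.

*Moreover:*

(c) $w_j=\sum_k\pi\bar c_km_j^kG(\cdot,\xi_k)+o(1)$ *on $\{d\ge r'\}$, for each fixed $r'>0$;*

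(d) $w_j\ge\nu_j+c$ *on $\Omega$.*

*Proof.* Let $\hat U_k(y)=\varpi\rho\,\mathbf 1_{|z|<3r_0}$. Then
$$|\hat U_k-U_k|\le C\min(1,\varepsilon|y|)\langle y\rangle^{-p}\le C\varepsilon^\theta\langle y\rangle^{-2-\theta}.$$
For $|z|\le2r_0$, Green's formula reads
$$w=\mathcal NB\hat U_k(y)-B[\hat U_k]\log\varepsilon+g_k(z),\qquad g_k(z)=\varepsilon^{-2}\int_\Omega K(z,x')B\rho(x')\,dx'. \tag{12}$$
Here $K=H_k$ where $|z'|<3r_0$ in chart $k$, and $K=G$ elsewhere. The $g_k$ are bounded in $C^1$, with equicontinuous gradients. So (7) gives (a) and (b).

The measures $\varepsilon^{-2}\rho\,dx$ have bounded variation and concentrate at the points $\xi_k$, with masses $\pi\bar c_k[U_k]+o(1)$. Away from these points their density is $O(\varepsilon^{2\theta})$. This gives (c).

By (a), statement (d) holds on $\{d\le r'\}$ for a small $r'$ independent of $\delta$. On the rest of $\Omega$ it follows from (c) and (4), once $\delta$ is small. ∎

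## 4. The logistic equation with frozen signal

For this $w$, equation (2) has a unique positive Neumann solution $\tilde\rho_j$. To see this, drop the index $j$ and write $\tilde\rho=e^wf$, so that
$$\nabla\cdot(e^w\nabla f)+\nu e^wf(1-e^wf/\beta)=0.$$
Small positive constants are subsolutions and large constants are supersolutions. So a positive solution exists, and any two lie below a third. If $f\le\bar f$ are solutions, cross-testing gives $\int e^{2w}f\bar f(\bar f-f)=0$, which proves uniqueness. By uniqueness and elliptic estimates, for fixed $\varepsilon$ the map $\rho\mapsto\tilde\rho$ is continuous and compact on $C(\overline\Omega)^2$.

Define
$$S_j[U]=\beta_j\,e^{V_j[U]}/Q(e^{V_j[U]}).$$

**Lemma 4.** *We have $\tilde\rho_j\le C\omega^q$ and $\big|\tilde\rho_j-\sum_k\eta_kS_j[U_k](y)\big|\le C\varepsilon^\alpha\omega^p$.*

*Proof.* We drop $j$ where possible.

*Step 1: decay.* We have $L\tilde\rho\le0$, where
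$$L=-\Delta+\nabla w\cdot\nabla+\big(w-\nu-\varepsilon^{-2}(B\rho)_j\big),\qquad \varepsilon^{-2}|B\rho|\le C(\varepsilon/d)^{2\theta}d^{-2}.$$
Let $R$ be large and fixed. For $R\varepsilon\le|z|\le r_0$, Lemma 3(b) and (7) give $z\cdot\nabla_zw=-m_j^k+O(R^{-\theta}+|z|)$. Together with Lemma 3(d), this yields
$$\varpi L|z|^{-q}\ge\big(q\theta-CR^{-\theta}-C|z|\big)|z|^{-q-2}.$$
Hence $W=K_0+\sum_k\eta_k|z|^{-q}$ satisfies, on $\{d\ge R\varepsilon\}$,
$$LW\ge c\,d^{-q-2}-C+K_0\big(c-C\varepsilon^{2\theta}d^{-p}\big)\ge0,$$
if the constant $K_0$ is large and then $\varepsilon$ is small. Also $\partial_{\mathbf n}W=0$.

It follows that $\varphi=\tilde\rho/W$ satisfies $\nabla\cdot(e^{-w}W^2\nabla\varphi)\ge0$ on $\{d>R\varepsilon\}$. Let $M_0=\max_{d\le R\varepsilon}\tilde\rho$. Test with $(\varphi-M_0(R\varepsilon)^q)_+$, which vanishes on $\{d\le R\varepsilon\}$. This gives $\varphi\le M_0(R\varepsilon)^q$, and therefore $\tilde\rho\le CM_0\omega^q$ on $\Omega$.

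*Step 2: height.* On $|y|\le2R$ we have $-\Delta_y\tilde\rho+\nabla_yw\cdot\nabla_y\tilde\rho\le C\tilde\rho$, with $\nabla_yw$ bounded. The local maximum principle [8, Theorem 8.17] bounds the supremum on $|y|\le R$ by the $L^2$ norm on $|y|\le2R$. Integrating (2) over $\Omega$, we get
$$M_0^2\le C\varepsilon^{-2}\int_\Omega\tilde\rho^2=C\beta\varepsilon^{-2}\int_\Omega\tilde\rho\le CM_0.$$
Thus $\tilde\rho\le C\omega^q$. Local elliptic estimates now give $|\nabla_y\tilde\rho|\le C$ for $|z|\le r_0$.

*Step 3: shape.* Work in chart $k$, with
$$\eta=\eta_k,\qquad V=V_j[U_k],\qquad E=e^{w-w(\xi_k)},\qquad f=\tilde\rho/E.$$
Both $E$ and $e^V$ are comparable to $\langle y\rangle^{-m_j^k}$. Testing (2) with $\eta^2/f$ (Picone's identity) and with $\eta$ gives
$$\int_\Omega E\,|\eta\nabla\log f-\nabla\eta|^2+\nu\int_\Omega\eta^2E(1-\tilde\rho/\beta)=\int_\Omega E|\nabla\eta|^2=O(\varepsilon^q), \tag{13}$$
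$$\nu\int_\Omega\eta\tilde\rho(1-\tilde\rho/\beta)=-\int_\Omega\tilde\rho(\Delta\eta+\nabla w\cdot\nabla\eta)=O(\varepsilon^q). \tag{14}$$
The second integral in (13) is $O(\varepsilon^2)$, and hence so is the first.

On a disc $|y|\le T$ with $2\le T\le r_0/\varepsilon$, the functions $1/E$, $f$ and $|\nabla_yf|$ are at most $T^C$. By conformal invariance of the first integral in (13),
$$\int_{|y|\le T}|\nabla_yf|^4\,dy\le T^C\int_{|y|\le T}E|\nabla_y\log f|^2\,dy\le T^C\varepsilon^2.$$
Morrey's inequality gives $|f-f(0)|\le T^C\varepsilon^{1/2}$ on this disc, and $f(0)\le C$.

Take $T$ to be a sufficiently small positive power of $1/\varepsilon$. On the disc, $E=e^V(1+O(\varepsilon^\theta T))$ by Lemma 3(b). Outside it, $\tilde\rho$, $E$ and $e^V$ are all $O(\langle y\rangle^{-q})=O(T^{-\theta}\langle y\rangle^{-p})$. Hence, for $|z|\le2r_0$,
$$\tilde\rho=f(0)e^V+O(\varepsilon^\alpha\langle y\rangle^{-p}),\qquad E=e^V+O(\varepsilon^\alpha\langle y\rangle^{-p}).$$

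Insert these into (13) and (14), divide by $\varepsilon^2$, and discard the nonnegative first term of (13). With $h=f(0)Q(e^V)/\beta$, we obtain
$$1-h\le C\varepsilon^\alpha,\qquad |h(1-h)|\le C\varepsilon^\alpha.$$
So $h=1+O(\varepsilon^\alpha)$, which proves the claim for $d\le r_0$. For $d\ge r_0$, both terms in the claim are $O(\varepsilon^q)=O(\varepsilon^\theta\omega^p)$. ∎

## 5. The force on a spot

For $1\le i\le\bar c_k$, the function $\psi_{ki}=\eta_kz_i$ satisfies the Neumann condition and is harmonic near $\xi_k$. Define
$$F_{ki}=\varepsilon^{-2}\sum_j\int_\Omega(\rho_j-\tilde\rho_j)\nabla w_j\cdot\nabla\psi_{ki},\qquad \mathcal F_{ki}(\zeta)=\frac{\pi^2\Lambda}{2|\Psi_k'(\zeta_k)|}\frac{\partial J}{\partial\zeta_{ki}}.$$
By hypothesis, $0$ is an isolated zero of $\mathcal F$ of nonzero index.

**Lemma 5.** *If $\varepsilon\to0$ and all $U_k\to U^*$ in $X$, then $F-\mathcal F(\zeta)\to0$.*

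*Proof.* Testing (2) with $\psi_{ki}$ gives
$$-\int_\Omega\tilde\rho_j\nabla w_j\cdot\nabla\psi_{ki}=\int_\Omega\tilde\rho_j\big(\Delta\psi_{ki}+\nu_j(1-\tilde\rho_j/\beta_j)\psi_{ki}\big)=O\Big(\int_\Omega d\,\omega^q\Big)=o(\varepsilon^2).$$
In the term containing $\rho$, the region $|z|\ge r_0$ contributes $o(1)$. So
$$F_{ki}=\frac{\bar c_k}2\int_{|y|<r_0/\varepsilon}U_k\cdot\partial_{z_i}w\,dy+o(1).$$
Write $U_k=\hat U_k+(1-\varpi)U_k$, and use (12) in the first summand. This produces three terms.

*Self-interaction.* Since $B$ is symmetric and $\nabla\log|\cdot|$ is odd, $\int_{\mathbb R^2}\hat U_k\cdot\partial_i\mathcal NB\hat U_k=0$. The omitted region $|y|\ge r_0/\varepsilon$ changes $F_{ki}$ by $O(\varepsilon^{p-2})$.

*Regular part.* By concentration of the measures $\varepsilon^{-2}\rho\,dx$, the term with $g_k$ equals
$$\pi^2\Lambda\,\partial_{z_i}\Big(\bar c_k^2H_k(z,0)+\sum_{l\ne k}\bar c_k\bar c_lG(\Phi_k(z),\xi_l)\Big)\Big|_{z=0}+o(1).$$

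*Conformal factor.* This term occurs only for $k>o$, where $i=1$. Write $\varpi=1+\varpi_1z_1+\varpi_2|z_2|+O(|z|^2)$. The integrand $\varepsilon^{-1}(1-\varpi)U_k\cdot\partial_{y_1}w$ is $O(\langle y\rangle^{-p})$. By dominated convergence and (9), the term equals
$$-\frac12\int(\varpi_1y_1+\varpi_2|y_2|)\,\partial_1(U_1^*+U_2^*)\,dy+o(1)=\frac{\pi\Lambda}4\varpi_1+o(1).$$

By (11), $H(\Phi_k(z),\Phi_k(z))=H_k(z,z)+\frac1{2\pi\bar c_k}\log\varpi(z)$ for $z\in\mathbb R^{\bar c_k}$. Differentiating $J$ with this formula shows that the three terms sum to $\mathcal F_{ki}+o(1)$. ∎

## 6. Proof of the theorem

**The equations.** The unknowns are $\phi\in C(\overline\Omega)^2$, the logarithmic heights $t^1,\dots,t^N\in\mathbb R^2$, and $\zeta$. They range over the closure of a small ball $\mathcal O$ centred at $(0,t^*,\dots,t^*,0)$, with radius independent of $\varepsilon$.

Let $\phi_k\in X$ be $\eta_k\omega^p\phi$ written in the variable $y$, so that $\|\phi_k\|\le\|\phi\|_\infty$. Let $(U_k,\tau_k)$ solve (10) with data $(t^k,\phi_k)$. By Lemma 1, $\tau_k\in\mathbb R^{\bar c_k}$. Set
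$$\rho_j=\sum_k\eta_k\big(e^{t_j^k+V_j[U_k]}+\tau_k\cdot Z\big)(y)+\omega^p\phi_j. \tag{15}$$
If $\mathcal O$ is small, these data are admissible by (10). They therefore determine $w$, $\tilde\rho$ and $F$. We solve
$$\phi=\mathcal T:=\omega^{-p}\Big(\tilde\rho-\sum_k\eta_kS[U_k]\Big),\qquad A_j^k:=\log\frac{Q(e^{t_j^k+V_j[U_k]})}{\beta_j}=0,\qquad F=0. \tag{16}$$

**A solution of (16) is a steady state.** The equation $A^k=0$ says that $S[U_k]=e^{t^k+V[U_k]}$. With $\phi=\mathcal T$ and (15), it gives
$$\rho_j-\tilde\rho_j=\sum_k\eta_k\,\tau_k\cdot Z(y).$$
So $F=0$ becomes
$$\int(\tau_k\cdot Z)\,\partial_{y_i}(w_1+w_2)\,dy=0,\qquad 1\le i\le\bar c_k.$$
By Lemma 3(b), the matrix of this linear system for $\tau_k$ is within $O(\delta)+o(1)$ of $\big(\int Z_{i'}\,\partial_i(\Gamma_1+\Gamma_2)\big)_{i,i'}$. The latter is a negative multiple of the identity, because $\Gamma_j'<0$. Hence $\tau_k=0$ and $\rho=\tilde\rho>0$. Thus $(\rho,w)$ is a positive solution of (2)–(3), and it is smooth by elliptic regularity.

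**Solving (16).** For fixed $\varepsilon$, the maps $\mathcal T$, $A^k$ and $F$ are continuous and bounded on $\overline{\mathcal O}$. The range of $\mathcal T$ is bounded in the Lipschitz norm. So
$$\mathcal H_s=\Big(\phi-s\mathcal T,\ \ \big(sA^k+(1-s)\mathcal A(t^k)\big)_k,\ \ sF+(1-s)\mathcal F(\zeta)\Big),\qquad 0\le s\le1,$$
is a homotopy of compact perturbations of the identity. At any zero of $\mathcal H_s$ in $\overline{\mathcal O}$, the following hold uniformly in $s$.

1. By Lemma 4, $\|\phi\|_\infty=O(\varepsilon^\alpha)$.
2. By Lemma 1, $A^k=\mathcal A(t^k)+O(\|\phi\|_\infty)$, so $\mathcal A(t^k)=O(\varepsilon^\alpha)$. Lemmas 2 and 1 then give, with a smaller $\alpha$,
$$|t^k-t^*|+\|U_k-U^*\|=O(\varepsilon^\alpha). \tag{17}$$
3. By Lemma 5, $\mathcal F(\zeta)=o(1)$. Since $0$ is an isolated zero and $\mathcal O$ is small, $\zeta=o(1)$.

Thus all zeros tend to the centre of $\mathcal O$, and for small $\varepsilon$ none lies on $\partial\mathcal O$. By homotopy invariance and the product formula,
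$$\deg(\mathcal H_1,\mathcal O,0)=\deg(\mathcal H_0,\mathcal O,0)=\operatorname{ind}(\mathcal A,t^*)^N\operatorname{ind}(\mathcal F,0)\ne0.$$
So (16) has a solution. It satisfies (17), and $\xi_k^\varepsilon:=\Psi_k(\zeta_k)\to\xi_k^0$.

**The expansions.** In chart $k$ we have $|x-\xi_k^\varepsilon|=|z|(1+O(|z|))$. Since $|r\Gamma_j'|\le m_j$,
$$\Gamma_j\big((x-\xi_k^\varepsilon)/\varepsilon\big)=\Gamma_j(y)+O(|z|).$$
Together with admissibility and (17), this gives (5).

For (6), fix a small $r'>0$. On $\{d\ge r'\}$, both sides equal $\sum_k\hat c_{jk}G(x,\xi_k^\varepsilon)+o(1)$, by Lemma 3(c). On $|z|\le r'$ in chart $k$, each side has the form
$$\Gamma_j(y)+\text{a constant depending on }\varepsilon+O(|z|)+o(1).$$
For the left side this follows from (12), (7) and (17), and for the right side from (11). Comparing the two on $|z|=r'$ shows that they differ by $O(r')+o(1)$ everywhere. Let $\varepsilon\to0$ and then $r'\to0$. This proves (6) and completes the construction. ∎

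## Appendix. Uniqueness of the balanced profile

Assume $\det(a_{jl})\ge0$, or equivalently $\det B\ge0$. We show that the function $\mathcal R$ of Lemma 2 has $\mathcal R'>0$. This claim is unchanged by exchanging the species.

Use the notation of §2 with $t=(0,s)$, and let a dot denote $r\,d/dr$. Put
$$f_j=r^2U_j=\dot M_j,\qquad g_j=M_j/f_j,\qquad T_j=f_j+\big((BM)_j-2\big)M_j.$$
By (8), $\dot g_j=T_j/f_j$ and $\dot T_j=M_j(Bf)_j$. Also $g_j(0)=\frac12$ and $T_j(0)=0$.

**Step 1: $f_2/f_1$ is monotone.** Its logarithmic derivative is $e_1M_1-e_2M_2$, where $e_j=b_{jj}-b_{12}$. If $e_1U_1(0)=e_2U_2(0)$, the ratio is constant by ODE uniqueness.

Otherwise, after relabelling, it decreases strictly up to the first positive zero $r_1$ of $e_1M_1-e_2M_2$, if there is one. Then $f_2/M_2<f_1/M_1$ at $r_1$. But (8) gives
$$\frac{f_j}{M_j}=2-\frac{e_jM_j}2-\frac{b_{12}}{M_j}\int_0^r(M_1+M_2)\,dM_j.$$
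Since $dM_2/dM_1$ decreases, the mean of the increasing function $M_1+M_2$ is smaller for $j=2$. This gives the opposite inequality at $r_1$, so there is no such zero.

We may thus assume that $f_2/f_1$ is nonincreasing. Then so is $M_2/M_1$. Because $\det B\ge0$, so is $(Bf)_2/(Bf)_1$, and hence so are $\dot T_2/\dot T_1$ and $T_2/T_1$. It follows that $g_2\ge g_1$ and
$$x':=\frac{T_1f_2}{T_2f_1}\le x:=\frac{T_1M_2}{T_2M_1}\le\frac{(Bf)_1}{(Bf)_2}\le\frac{b_{11}}{b_{12}}. \tag{18}$$

**Step 2: the variation in $s$.** Put $h_j=\partial_sM_j/f_j$ and $h=h_2-h_1$, so that $h_1(0)=0$ and $h_2(0)=\frac12$. By (8),
$$f_j\dot h_j=\partial_sf_j+\big((BM)_j-2\big)\partial_sM_j.$$
Differentiating once more shows that $f_2\dot h_2=-f_1\dot h_1=:P$, where
$$\dot h=(1/f_1+1/f_2)P,\qquad \dot P=b_{12}f_1f_2h,\qquad h(0)=\tfrac12,\quad P(0)=0. \tag{19}$$
Hence $P>0$, $h_2>\frac12$ and $h_1<0$ for $r>0$.

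For $I_j=\int_0^\infty U_j^2r\,dr$, integration by parts gives $I_j=\int f_j|U_j'|\,dr$ and $\partial_sI_j=2\int h_jf_j|U_j'|\,dr$. So $\partial_s\log(I_2/I_1)>1$.

By Lemma 1, $\partial_sf_j\to0$ as $r\to\infty$. Also $T_j(\infty)=(m_j-2)\sigma_j$. Therefore
$$\partial_s\log(\sigma_2/\sigma_1)=\lim_{r\to\infty}P/\bar P,\qquad \bar P:=T_1T_2/(T_1+T_2).$$
Since $Q(U_j)=I_j/\sigma_j$, it remains to prove $P\le\bar P$.

**Step 3: comparison.** Put $\alpha_1=T_2/(T_1+T_2)$, $\alpha_2=1-\alpha_1$ and $\bar h=\alpha_1g_1+\alpha_2g_2$. Direct computation, Step 1 and (18) give
$$\dot{\bar h}-(1/f_1+1/f_2)\bar P=\dot\alpha_2(g_2-g_1)\ge0,$$
$$\dot{\bar P}-b_{12}f_1f_2\bar h=\frac{\alpha_1^2M_1f_1}{b_{11}}\Big[(b_{11}-b_{12}x)(b_{11}-b_{12}x')+xx'\det B\Big]\ge0.$$
So $(\bar h,\bar P)$ is a supersolution of (19) with the same initial values. Eliminating $P$ turns (19) into a Volterra equation with a nonnegative, locally bounded kernel. Hence $h\le\bar h$ and $P\le\bar P$. This proves $\mathcal R'>0$, so $\mathcal A$ has exactly one zero. ∎
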